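# Rigidity and flexibility of Lévy forests

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the metric structure of Lévy forests up to bounded distortion. We prove that two independent Brownian continuum random trees are almost surely not quasisymmetrically equivalent, which answers a question from the work of Bonk, Meyer and Tran. More generally, no open subset of any Lévy forest embeds quasisymmetrically in an independent Brownian or stable tree, and the identity is the only quasisymmetric embedding of such a tree in itself. We also give a series test for the corresponding statements about bi-Lipschitz maps. We then show that rigidity can fail completely. For a class of branching mechanisms close to the threshold of local compactness, two independent Lévy forests are almost surely bi-Lipschitz equivalent, so that the random forest has a deterministic bi-Lipschitz type. Both kinds of result are derived from leaf-length erasure.

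## 1 Introduction

Lévy forests are the genealogies of continuous-state branching processes. They were introduced by Le Gall and Le Jan [14], studied as metric spaces by Duquesne and Le Gall [10], and they include Aldous's Brownian tree [3] and the stable trees. Duquesne and Winkel [11] showed that they are the limits of Galton–Watson forests that grow consistently under hereditary reduction, and characterised them by leaf-length erasure; see [12] for the theory beyond local compactness. These results determine the law of the metric. In this paper we ask how much of its randomness remains when distances are known only up to bounded distortion.

We first recall the two standard notions of distortion. A map $f$ between metric spaces is *bi-Lipschitz* if it changes all distances by at most a constant factor. It is a *quasisymmetric embedding* if it is a homeomorphism onto its image and there is a homeomorphism $\eta$ of $[0,\infty)$ such that
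$$d(x,y)\le t\,d(x,z)\quad\Longrightarrow\quad d(f(x),f(y))\le \eta(t)\,d(f(x),f(z)).$$
Quasisymmetric maps include bi-Lipschitz maps, but they are much less constrained and may change Hausdorff dimension (see [13]).

The topology of the Brownian tree is deterministic: almost surely it is homeomorphic to a fixed self-similar tree, by Croydon and Hambly [8] and Bonk and Tran [6]. The question whether its quasisymmetric type is also deterministic, that is, whether two independent samples are quasisymmetrically equivalent, arises in [6] and in Bonk and Meyer [5]. To our knowledge it has remained open. The closest result is due to Budzinski and Sénizergues [7]: for some $\varepsilon>0$, two independent Brownian trees admit no $(1-\varepsilon)$-Hölder homeomorphism. This excludes bi-Lipschitz equivalence but not quasisymmetric equivalence. Miller and Tian [15] prove quasisymmetric rigidity for the Brownian sphere.

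Our results are expressed through one function. Let $\psi$ be the branching mechanism, and define $v$ and $m$ by
$$\int_{v(h)}^\infty\frac{d\lambda}{\psi(\lambda)}=h,\qquad m(h)=\psi'(v(h)).$$
Erasing a length $h$ from the leaves of the forest leaves a Galton–Watson forest whose edges have mean length $1/m(h)$. We always have $m(h)\ge 1/h$ for small $h$. For the Brownian and stable mechanisms $\psi(\lambda)=\lambda^\alpha$, $\alpha\in(1,2]$, we have $m(h)=\alpha/((\alpha-1)h)$.

Our first main result is Theorem 3.3. Suppose that $m(h)=O(1/h)$ as $h\to0$. Then almost surely *no open subset of an independent Lévy forest, whatever its branching mechanism, embeds quasisymmetrically in the $\psi$-forest*. Moreover, the only quasisymmetric embedding of an open subset of the $\psi$-forest in the forest itself is the inclusion. In particular the question above has a negative answer. The result contrasts with the theorem of Curien and Haas [9] that the stable trees can be coupled so as to be nested, up to scaling: independent stable trees are incomparable, in both directions, even locally.

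Theorem 3.5 proves the same conclusions for bi-Lipschitz maps between $\psi$-forests under a series test. The test holds whenever $m$ grows at most polynomially.

One might then expect every Lévy forest to be rigid. Our second main result, Theorem 4.1, shows that this is false. If $\log m$ is regularly varying at $0$ with negative index, and the Lévy measure satisfies a mild lower bound, then *two independent $\psi$-forests are almost surely bi-Lipschitz equivalent*. Thus there is a change of phase. In Example 4.2 we obtain, for every $\gamma>1$,
$$\psi(\lambda)\asymp\lambda(\log\lambda)^\gamma:\ \text{bi-Lipschitz rigid},\qquad \psi(\lambda)\asymp\lambda\log\lambda\,(\log\log\lambda)^\gamma:\ \text{deterministic bi-Lipschitz type}.$$
We do not locate the transition exactly. The mechanisms that satisfy neither the test of Theorem 3.5 nor the assumptions of Theorem 4.1 remain open.

Let us describe the proofs. An embedding sends branch points to branch points, and these are countable, so it is enough to compare two fixed directions at two fixed branch points. The natural obstruction is a cluster of $n$ large subtrees on a short arc. It is not sufficient, because bounded distortion makes such a cluster easier to find in the target by a factor $C^n$. We therefore use clusters whose subtrees have $p$ different orders of magnitude. The order in which these occur along the arc is a word in $p$ letters that an embedding must reproduce. This costs a factor of about $p^{-n}$, which outweighs $C^n$ when $p$ is large.

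The bi-Lipschitz equivalence is built by a back-and-forth argument along the erased forests. Each edge is matched once and for all, with all the branch points it carries, to an arc chosen among the many branches at a vertex of the other forest. The idea of paying for rare defects by searching among many candidates comes from the work of Peled [16] and Basu and Sly [4] on random subsets of the line. We do not use their results.

The paper is organised as follows. Section 2 fixes notation and describes a Lévy forest given its erasure. Section 3 contains the rigidity theorems and Section 4 the bi-Lipschitz equivalence. The proofs of the preliminary lemmas are in Appendix A.

## 2 Preliminary results.

### 2.1 Real trees.

Let $(T,d,\rho)$ be a complete locally compact rooted real tree, and let $\Gamma(T)$ be its height. The *branches* at a point $\sigma$ are the closures of the components of $T\setminus\{\sigma\}$ that lie above $\sigma$; they are rooted at $\sigma$. We write $H(\sigma)$ for the height of the second tallest branch at $\sigma$, with $H(\sigma)=0$ if there are fewer than two branches.

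For $h>0$, the erased tree $R_h(T)$ consists of the root and the points that have a descendant at distance at least $h$. It has a discrete branching structure. Its *vertices* are its root, leaves and branch points, and its *edges* are the arcs between neighbouring vertices. A point $\sigma\ne\rho$ is a branch point of $R_h(T)$ if and only if $H(\sigma)>h$. If $\sigma$ is interior to an edge, then $H(\sigma)$ is the height of what hangs off the edge at $\sigma$. We call $H(\sigma)$ the *mark* of $\sigma$.

### 2.2 Lévy forests.

Throughout, a branching mechanism $\psi$ is the Laplace exponent of a spectrally positive Lévy process. We assume that it is conservative, eventually positive, and satisfies Grey's condition $\int^\infty d\lambda/\psi(\lambda)<\infty$. Let $\mathcal F$ be the $\psi$-Lévy forest with initial mass $z>0$.

By [11, Section 4.2], $R_h(\mathcal F)$ is a Galton–Watson forest with a Poisson number of trees, of mean $zv(h)$. Its edge lengths are exponential with rate $m(h)$, and its offspring generating function is
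$$\varphi_h(r)=r+\frac{\psi((1-r)v(h))}{v(h)m(h)}. \tag{2.1}$$
For $y>h$, each of its trees has height greater than $y-h$ with probability $v(y)/v(h)$.

The function $m$ is continuous and decreasing. We denote by $\mu$ the measure on $(0,\infty)$ with $\mu((y,y'])=m(y)-m(y')$. When $\psi$ is critical, $\mathcal F$ is compact and its branches at the root form a Poisson point process with intensity $z\mathbf N$, where $\mathbf N(\Gamma>h)=v(h)$; see [10]. We then set $\mathbf N_h=\mathbf N(\,\cdot\mid\Gamma>h)$.

**Lemma 2.1.** *Let $h>0$.*

(i) *Given $R_h(\mathcal F)$, the pairs $(\sigma,H(\sigma))$, where $\sigma$ is interior to an edge and $H(\sigma)>0$, form a Poisson point process. Its intensity is the product of the length measure and the restriction of $\mu$ to $(0,h]$.*

(ii) *Let $\psi$ be critical, and label the vertices of $R_h(\mathcal F)$ by ordering siblings uniformly at random. Given that the vertex with a fixed label exists and has $k$ children, and given the edge lengths below it, its $k$ branches of height greater than $h$ are independent with law $\mathbf N_h$.*

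**Lemma 2.2.** *For all sufficiently small $h$, we have $m(h)\ge1/h$.*

**Proof.** See Appendix A for both lemmas. ∎

In particular, the branch points of $\mathcal F$ are almost surely dense.

In Section 4 we also use Williams' decomposition, due to Abraham and Delmas [1]; see [2] for its formulation in terms of trees. Suppose that $\psi$ is critical, has no Gaussian part, and has Lévy measure $\pi$.

**(W)** *Under $\mathbf N(\,\cdot\mid\Gamma=s)$, the tree is a spine $[0,s]$ with a Poisson point process of grafts. A graft of mass $x$ occurs at height $t$ with intensity $dt\,\pi(dx)\,x\,e^{-xv(s-t)}$. It consists of a Poisson point process of trees with intensity $x\,\mathbf N(\,\cdot\,;\Gamma<s-t)$.*

Integrating over $x$ shows that the marks on this spine have intensity $dt\,\mu(dy)\mathbf 1_{\{y<s-t\}}$.

## 3 Rigidity.

### 3.1 Reduction to Poisson point processes.

Let $\mathcal F$ and $\mathcal F^*$ be Lévy forests that are either independent or equal. Quantities associated with $\mathcal F^*$ carry a star. A *half-edge* $e$ of $R_h(\mathcal F)$ is half of an edge, parametrised by the distance $t$ from its vertex. We write $\Pi_e$ for the set of pairs $(t,H(e(t)))$ with $H(e(t))>0$.

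By Lemma 2.1, given the erased forests, distinct half-edges carry independent Poisson point processes with intensities $dt\,\mu(dy)$ or $dt\,\mu^*(dy)$ on $y\le h$. There are only countably many half-edges with $h$ rational.

**Lemma 3.1.** *Almost surely the following holds. Let $f$ be a continuous injection of a non-empty open set $U\subset\mathcal F$ into $\mathcal F^*$. If $\mathcal F=\mathcal F^*$, suppose that $f$ is not the inclusion. Then there are a rational $h$, distinct half-edges $e$ of $R_h(\mathcal F)$ and $e^*$ of $R_h(\mathcal F^*)$, a number $b>0$, and a continuous increasing $\phi:[0,b]\to[0,1]$ with $\phi(0)=0$, such that:*

(a) *$U$ contains the closed ball of radius $b$ about $e(0)$, and $f(e(t))=e^*(\phi(t))$ on $[0,b]$;*

(b) *if $0<t<b$ and $\zeta$ is a point of that ball hanging off $e$ at $e(t)$, then $H(e^*(\phi(t)))\ge d(f(e(t)),f(\zeta))$.*

**Proof.** Choose a branch point $\sigma\in U$. When $\mathcal F=\mathcal F^*$, density allows us to choose it with $f(\sigma)\neq\sigma$. Balls are subtrees and $f$ maps arcs to arcs, so $f(\sigma)$ is a branch point or the root.

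Fix an arc issued from $\sigma$. For small $h$, the points $\sigma$ and $f(\sigma)$ are vertices of the erased forests, and the arc and its image begin along half-edges $e$ and $e^*$ at these vertices. The half-edges are distinct because their vertices are. This gives (a).

By injectivity, the image of the arc from $e(t)$ to $\zeta$ meets $f(e([0,b]))$ only at $f(e(t))$. Hence $f(\zeta)$ hangs off $e^*$ at that point, which gives (b). ∎

### 3.2 Quasisymmetric maps.

The next lemma is the key step.

**Lemma 3.2.** *Let $\Pi$ and $\Pi^*$ be independent Poisson point processes on $(0,a)\times(0,h]$ and $(0,a^*)\times(0,h]$, with intensities $dt\,\mu(dy)$ and $dt\,\mu^*(dy)$. Suppose that $\mu^*([y,h])\le K/y$ for all $y\le h$. Let $Q\ge1$ be an integer. Then almost surely there are no $b\in(0,a)$ and continuous increasing $\phi:[0,b]\to[0,1]$, with $\phi(0)=0$, that satisfy the following whenever $[t-s,t+s]\subset[0,b]$ and $s>0$:*
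$$Q^{-1}\le\frac{\phi(t+s)-\phi(t)}{\phi(t)-\phi(t-s)}\le Q, \tag{3.1}$$
$$(t,y)\in\Pi,\ y\ge s\quad\Longrightarrow\quad(\phi(t),y^*)\in\Pi^*\ \text{ for some }\ y^*\ge\frac{\phi(t+s)-\phi(t-s)}{2Q}. \tag{3.2}$$

**Proof.** We fix an integer $p\ge 48QK$. Constants denoted by $C$ may depend on $p$, $Q$ and $K$, but not on the integer $k$ below.

*Step 1: clusters in $\Pi$.* The map $y\mapsto w=m(y)-m(h)$ turns $\Pi$ into a Poisson point process with Lebesgue intensity. By Lemma 2.2, $y\ge1/(2w)$ when $w$ is large.

Let $r=2^{-n}$ be small, and cut $[r,2r]$ into $2^p$ *cells* of equal length. For $1\le j\le p$, we say that a point of $\Pi$ in $[r,2r]$ has *class* $j$ if $w\in(2^{j-2}/r,\,2^{j-1}/r]$. Its mark is then at least $r2^{-j}$. The numbers of points of the various classes in the various cells are independent Poisson variables, with mean $\lambda_j=2^{j-p-2}$ for class $j$.

We say that there is a *$k$-cluster at scale $n$* if every cell contains exactly $k$ points of each class. These events are independent for different $n$, and their common probability is
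$$P_k=\prod_{j=1}^p\Big(e^{-\lambda_j}\frac{\lambda_j^k}{k!}\Big)^{2^p}.$$
Set $N_k=\lceil k/P_k\rceil$. With probability at least $1-e^{-k}$ there is a $k$-cluster at some scale in $[N_k,2N_k)$. By the Borel–Cantelli lemma this happens for all large $k$. Let $n_k$ be the first such scale.

We now condition on $\Pi$. For a cell $c$ of the cluster at scale $n_k$, let $j(c,1),\dots,j(c,kp)$ be the classes of its points, read from left to right.

*Step 2: what $\phi$ produces in $\Pi^*$.* Suppose that $\phi$ exists. Take $k$ large and $r=2^{-n_k}$. Let $\nu\ge0$ be the integer with $2^{-\nu-1}<\phi(2r)\le2^{-\nu}$. By (3.1), $\phi(2s)\le(1+Q)\phi(s)$. Hence $\nu\le DN_k$ for all large $k$, where $D$ depends only on $Q$.

Cut $[0,2r]$ into $2^{p+1}$ equal intervals. By (3.1), the images of two consecutive ones have lengths within a factor $Q$. Therefore every cell $c$ satisfies
$$|\phi(c)|\ge\delta2^{-\nu},\qquad\text{where }\ \delta=Q^{-2^{p+1}}2^{-p-2}.$$
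Let $J_c\subset[0,2^{-\nu}]$ be the smallest interval that contains $\phi(c)$ and has endpoints in $\delta2^{-\nu}\mathbb Z$. Then $|J_c|\le3|\phi(c)|$. For each $\nu$, there are at most $C$ possible families $J=(J_c)$.

Let $c_j$ be the dyadic subinterval of $[r,2r]$ of length $r2^{-j}$ that contains $c$. We set
$$L_j(c)=\sum_{c'\subset c_j}|J_{c'}|\le3|\phi(c_j)|.$$
If $t\in c$ has class $j$, then $c_j\subset[t-s,t+s]$ with $s=r2^{-j}$. By (3.2), $\phi(t)$ carries a mark of size at least $L_j(c)/(6Q)$.

Thus the following event $E_k(J)$ occurs. There are distinct points $(t^*_{c,i},y^*_{c,i})$ of $\Pi^*$, indexed by the cells $c$ and by $1\le i\le kp$, such that
$$t^*_{c,1}<\dots<t^*_{c,kp}\ \text{ belong to }J_c,\qquad y^*_{c,i}\ge L_{j(c,i)}(c)/(6Q).$$

*Step 3: the probability of $E_k(J)$.* Fix a family $J$. The expected number of such collections of points gives
$$\mathbf P(E_k(J)\mid\Pi)\le\prod_c\frac1{(kp)!}\prod_{j=1}^p\Big(\frac{6QK\,|J_c|}{L_j(c)}\Big)^k .$$
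For fixed $j$, the ratios $|J_c|/L_j(c)$ sum to $1$ over the $2^{p-j}$ cells of each dyadic interval of length $r2^{-j}$. Their geometric mean is therefore at most $2^{j-p}=4\lambda_j$. Comparing with $P_k$, we get
$$\mathbf P(E_k(J)\mid\Pi)\le C\,P_k\Big[(24QK)^{kp}\,\frac{(k!)^p}{(kp)!}\Big]^{2^p}.$$
The multinomial coefficient $(kp)!/(k!)^p$ is the largest of at most $(kp+1)^p$ such coefficients, whose sum is $p^{kp}$. By the choice of $p$, the bracket is therefore at most $(kp+1)^p2^{-kp}$.

We sum over the at most $C N_k$ families $J$ that correspond to some $\nu\le DN_k$. Since $N_kP_k\le k+1$, the conditional probability that one of the events $E_k(J)$ occurs is at most
$$C(k+1)\big[(kp+1)^p2^{-kp}\big]^{2^p}.$$
This is summable in $k$. So almost surely none of these events occurs for large $k$, and Step 2 shows that $\phi$ cannot exist. ∎

**Theorem 3.3.** *Let $\mathcal F$ and $\mathcal F^*$ be independent Lévy forests with branching mechanisms $\psi$ and $\psi^*$. Assume that*
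$$\limsup_{h\to0}\ h\,m^*(h)<\infty. \tag{3.3}$$
*Then almost surely the following holds.*

(i) *No non-empty open subset of $\mathcal F$ embeds quasisymmetrically in $\mathcal F^*$.*

(ii) *The inclusion is the only quasisymmetric embedding of a non-empty open subset of $\mathcal F^*$ in $\mathcal F^*$.*

**Proof.** By (3.3), Lemma 3.2 applies to any two distinct half-edges of which the second lies in $\mathcal F^*$. Almost surely its conclusion holds for all such pairs with $h$ rational, and for all $Q$.

Suppose that $f$ contradicts (i) or (ii). Let $e$, $e^*$, $b$ and $\phi$ be as in Lemma 3.1, and take an integer $Q\ge\eta(1)$. Quasisymmetry applied to $e(t)$ and $e(t\pm s)$ gives (3.1).

If $H(e(t))\ge s$, some point $\zeta$ hangs off $e$ at distance $s$ from $e(t)$. Quasisymmetry and Lemma 3.1 (b) then give
$$|\phi(t\pm s)-\phi(t)|\le Q\,d(f(e(t)),f(\zeta))\le Q\,H(e^*(\phi(t))).$$
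This is (3.2), and we have a contradiction. ∎

By Karamata's theorem, (3.3) holds whenever $\psi^*$ is regularly varying at infinity with index greater than $1$. In particular it holds whenever $\psi^*$ has a Gaussian part.

**Corollary 3.4.** *Let $\mathcal T$ and $\mathcal T^*$ be independent stable trees of unit mass, with arbitrary indices in $(1,2]$, the index $2$ being the Brownian tree. Then (i) and (ii) hold for $\mathcal T$ and $\mathcal T^*$. For every fixed metric space $X$, almost surely $\mathcal T$ is not quasisymmetrically equivalent to $X$.*

**Proof.** By the Poisson decomposition of forests, (i) and (ii) hold for $\mathbf N\otimes\mathbf N^*$-almost every pair of trees. Under $\mathbf N$, a stable tree is a rescaled copy of the tree of unit mass, and rescaling either space preserves quasisymmetric maps. This proves the first claim. Quasisymmetric equivalence is an equivalence relation, so if the last claim failed, two independent copies of $\mathcal T$ would be equivalent with positive probability. ∎

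### 3.3 Bi-Lipschitz maps.

For bi-Lipschitz maps, pairs of nearby branch points provide an obstruction under a much weaker assumption.

**Theorem 3.5.** *Let $\mathcal F$ and $\mathcal F^*$ be independent $\psi$-Lévy forests. Assume that*
$$\sum_{n}\Big(\frac{m(2^{-n})}{m(2^{-n-c})}\Big)^2=\infty\qquad\text{for every integer }c\ge1. \tag{3.4}$$
*Then assertions (i) and (ii) of Theorem 3.3 hold for bi-Lipschitz embeddings. Condition (3.4) holds if $\liminf_{h\to0}\log m(h)/\log(1/h)<\infty$.*

**Proof.** Fix $C=2^c$ and two distinct half-edges, which carry independent processes $\Pi$ and $\Pi^*$. For large $n$, set
$$r=2^{-n},\qquad \delta=\frac1{8C^2r\,m(r/C)^2}.$$
By Lemma 2.2, $\delta\le r/8$ and $\delta m(r)\le1/2$.

Let $A_n$ be the event that $\Pi$ has two points in $(r,2r)$, with marks at least $r$, at distance at most $\delta$ from each other. Such marks occur at a rate between $m(r)/2$ and $m(r)$. Cutting $(r,2r)$ into intervals of length $\delta$, we obtain
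$$\mathbf P(A_n)\ge1-\exp\big(-r\delta\,m(r)^2/32\big)\ge c'\big(m(r)/m(r/C)\big)^2,$$
where $c'>0$ depends only on $C$.

Let $B_n$ be the event that $\Pi^*$ has no two points in $[r/C,2Cr]$, with marks at least $r/C$, at distance at most $C\delta$. The expected number of such pairs is at most $2C^2r\delta\,m(r/C)^2=1/4$. Hence $\mathbf P(B_n)\ge3/4$.

The events $A_n\cap B_n$ are independent along each residue class modulo $2c+2$. By (3.4), their probabilities have infinite sum along one such class, so almost surely infinitely many of them occur. On the other hand, if a $C$-bi-Lipschitz embedding maps the first half-edge to the second as in Lemma 3.1, then $A_n$ excludes $B_n$ for all large $n$. We conclude by countability.

Finally, if (3.4) fails, then $m(2^{-n-c})/m(2^{-n})\to\infty$ for some $c$. This forces $\log m(h)/\log(1/h)\to\infty$. ∎

## 4 Flexibility.

### 4.1 Statement and first estimates.

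**Theorem 4.1.** *Let $\psi(\lambda)=\int(e^{-\lambda x}-1+\lambda x)\,\pi(dx)$, where $\int(x\wedge x^2)\,\pi(dx)<\infty$, satisfy Grey's condition. Assume that*
$$\liminf_{x\to0}\ x\,\pi([x,2x])>0\quad\text{and}\quad \log m\ \text{ is regularly varying at }0\text{ with negative index.} \tag{4.1}$$
*Let $\mathcal F$ and $\mathcal F^*$ be independent $\psi$-Lévy forests, with arbitrary positive initial masses. Then almost surely there is a root-preserving bi-Lipschitz bijection from $\mathcal F$ onto $\mathcal F^*$. Consequently, $\mathcal F$ is almost surely bi-Lipschitz equivalent to a deterministic compact real tree.*

**Example 4.2.** Let $\gamma>1$, and let $\pi$ be carried by a small neighbourhood of $0$.

If $\pi(dx)=x^{-2}(\log\frac1x)^{\gamma-1}dx$, then $\psi(\lambda)\asymp\lambda(\log\lambda)^\gamma$ and $m(h)\asymp h^{-\gamma/(\gamma-1)}$. Theorem 3.5 applies.

If $\pi(dx)=x^{-2}(\log\log\frac1x)^\gamma dx$, then $\psi(\lambda)\sim\lambda\psi'(\lambda)\sim\lambda\log\lambda\,(\log\log\lambda)^\gamma$. Hence
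$$\log m(h)\sim\log\log v(h)\sim((\gamma-1)h)^{-1/(\gamma-1)},$$
and Theorem 4.1 applies. □

**Notation.** We assume (4.1) for the rest of the section. Fix $\theta\in(0,1/4)$ such that $m(2\theta h)\ge m(h)^{10}$ for all small $h$. We set
$$a_j=\theta^{3j},\quad a_j'=\theta a_j,\quad a_j''=\theta^2a_j,\quad m_j=m(a_j),\quad M_j=\exp(m_j^7),\quad K=3/\theta .$$
All statements below concern large $j$. By (4.1), $m_j$ exceeds every fixed power of $1/a_j$, and for a constant $C$,
$$m_j^{10}\le m(a_j'),\qquad m_j^{100}\le m(a_j''),\qquad m_j^{1000}\le m_{j+1}\le m_j^{C}.$$
Since $\psi'$ is concave and $\psi'(0)=0$, we have $\lambda\psi'(\lambda)/2\le\psi(\lambda)\le\lambda\psi'(\lambda)$. As $v'=-\psi(v)$, this gives
$$m/2\le-(\log v)'\le m. \tag{4.2}$$
Integrating the upper bound separately below and above $h/\theta$, we get, for small $h$,
$$\log v(h)\le2h\,m(h)/\theta. \tag{4.3}$$
Given $j$, we call a point *$b$-rich* if it has at least $M_j$ branches of height greater than $b$.

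**Lemma 4.3.** *Almost surely, for all large $j$, we have $\Gamma(\mathcal F)<j$ and the following holds.*

(i) *The forest $R_{a_j}(\mathcal F)$ has at most $e^{m_j}$ edges. Their lengths lie in $[e^{-2m_j},Ka_j]$. A path from the root contains at most $m_j^2$ edges.*

(ii) *The root and all branch points of $R_{a_j'}(\mathcal F)$ are $a_j''$-rich.*

**Proof.** The forest is compact, so it suffices to consider edges that start below height $j$. The offspring law (2.1) has mean $1$, so the expected number of such edges in $R_h(\mathcal F)$ is
$$E_j(h)=z\,v(h)(1+jm(h)). \tag{4.4}$$
By (4.3), $E_j(a_j)\le e^{m_j/2}$. The expected number of edges that are too short is at most $E_j(a_j)m_je^{-2m_j}$. The expected number that are too long is at most $E_j(a_j)e^{-Ka_jm_j}$. With $g=\lfloor m_j^2\rfloor$, the expected number of these edges that have $g$ edges below them is at most $zv(a_j)(jm_j)^g/g!$. The last three bounds are summable by (4.3), and (i) follows from the Borel–Cantelli lemma.

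For (ii), consider a vertex of $R_{a_j''}(\mathcal F)$ with fewer than $M_j$ children. By Lemma 2.1 (ii), it is a branch point of $R_{a_j'}(\mathcal F)$ with conditional probability at most $M_j^2(v(a_j')/v(a_j''))^2$. So the expected number of exceptions is at most
$$z(1+jm(a_j''))\,M_j^2\,v(a_j')^2/v(a_j'').$$
By (4.2), $\log v(a_j'')\ge a_j''m(2a_j'')/2\ge m(a_j')^9$. The logarithm of the product of the other factors is $O(m(a_j'))$, so the bound is summable. Finally, the number of children of the root is Poisson with mean $zv(a_j'')$, which is much larger than $M_j$. ∎

### 4.2 Matching two arcs.

Consider an arc $[0,\ell]$ with marks $H(t)$, and set
$$\mathcal A_i=\{0,\ell\}\cup\{t:H(t)>a_i\}.$$
For $t\in\mathcal A_i\setminus\{0,\ell\}$, let $d_i(t)$ be the distance from $t$ to the rest of $\mathcal A_i$. We call $(i,t)$ *crowded* if $d_i(t)<m_i^{-5}$.

**Definition 4.4.** The arc is *$j$-tame* if $\ell\le1$ and the following holds.

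(a) For all $i>j$, we have $\#\mathcal A_i\le m_i^2$, and every open subinterval of length $m_i^{-5}$ contains a point with mark in $(a_i',a_i]$.

(b) There are at most $m_j^3$ crowded pairs $(i,t)$ with $i>j$, and each of them satisfies $d_i(t)\ge\exp(-m_j^2)$. □

**Lemma 4.5.** *Almost surely, for all large $j$, every edge of $R_{a_j}(\mathcal F)$ is $j$-tame.*

**Proof.** By Lemma 4.3, it suffices to show that, given $R_{a_j}(\mathcal F)$, an edge of length at most $1$ fails to be $j$-tame with probability at most $e^{-3m_j}$. We use Lemma 2.1 (i).

Marks above $a_i$ have rate at most $m_i$, and marks in $(a_i',a_i]$ have rate at least $m_i^{10}/2$. So (a) fails at level $i$ with probability at most $2e^{-m_i}$.

Suppose that $\#\mathcal A_i\le m_i^2$. All gaps of $\mathcal A_i$ but the last are then among the first $m_i^2$ increments of a Poisson process of rate at most $m_i$. Hence the probability that $d_i(t)<s$ for some $t$ is at most $2m_i^3s$. It follows that, with probability at least $1-3e^{-4m_j}$, there is no crowded pair at any level with $m_i\ge e^{2m_j}$.

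At most $2m_j$ levels remain. At each of them, the probability that more than $5m_j$ of the increments are smaller than $m_i^{-5}$ is at most $(m_i^2\cdot m_i^{-4})^{5m_j}\le e^{-5m_j}$. The probability that some $d_i(t)$ is smaller than $\exp(-m_j^2)$ is at most $2\exp(6m_j-m_j^2)$. Outside these events there are at most $4m_j(5m_j+1)\le m_j^3$ crowded pairs, and (b) holds. ∎

Let $[0,L]$ be a second arc, with marks $H^*$. A *$j$-matching* is an increasing bijection $\phi:[0,\ell]\to[0,L]$ whose difference quotients lie in $[L/2\ell,\,2L/\ell]$, and such that for all $i>j$ and $t\in(0,\ell)$,
$$\begin{aligned}H(t)>a_i&\ \Longrightarrow\ H^*(\phi(t))>a_i'&&\text{if }i-j\text{ is even},\\ H^*(\phi(t))>a_i&\ \Longrightarrow\ H(t)>a_i'&&\text{if }i-j\text{ is odd}.\end{aligned} \tag{4.5}$$

**Lemma 4.6.** *Let $[0,\ell]$ be $j$-tame, and let $\ell/m_j\le L\le\ell$. Suppose that the marks on $[0,L]$ form a Poisson point process whose intensity is at most $dt\,\mu(dy)$, with equality for $y\le a_{j+1}$. Then a $j$-matching exists with probability at least $\exp(-m_j^6)$.*

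**Proof.** We start from the linear bijection, with the endpoints matched, and proceed in stages $i=j+1,j+2,\dots$. At stage $i$, the *active* arc is $[0,\ell]$ if $i-j$ is even and $[0,L]$ otherwise. After stage $i$, the matched points of the active arc will be exactly its set $\mathcal A_i$, and all matched interior points of both arcs will have marks above $a_i'$. Since $a_i'>a_{i+1}$, the matched points at the start of a stage all belong to the set $\mathcal A_i$ of the active arc.

*Construction.* For each unmatched $t\in\mathcal A_i$ on the active arc, transport the window $(t,t+2^{-i}d_i(t))$ to the other arc by the current bijection. Match $t$ to the leftmost point of the transported window with mark in $(a_i',a_i]$. Such a point is necessarily unmatched. The stage fails if some window contains no such point.

If the stage succeeds, we compose the bijection with the piecewise linear map of the active arc that moves each of these $t$ to the chosen place in its window and fixes the other points of $\mathcal A_i$. Its slopes lie in $[1-2^{-i},1+2^{-i}]$. So all the bijections have difference quotients in $[L/2\ell,2L/\ell]$, and matched pairs are never changed. If every stage succeeds, the bijections converge uniformly to a $j$-matching.

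We reveal the marks of $[0,L]$ only as they are needed. A search for a leftmost point reveals an empty interval and one point. So, given the past, the unrevealed marks form a Poisson point process with intensity at most $dt\,\mu(dy)$.

*Stages with $i-j$ odd.* Suppose that all unmatched points of $\mathcal A_i$ on $[0,L]$ satisfy $d_i(t)\ge m_i^{-4}$. Then the transported windows have length at least $m_i^{-5}$, and the stage succeeds by Definition 4.4 (a). The unmatched points have rate at most $m_i$, and there are at most $m_{i-1}^2$ matched points. Hence the conditional probability of failure is at most
$$2m_i^{-4}(m_i^2+m_im_{i-1}^2)\le1/m_i.$$

*Stages with $i-j$ even.* The marks of $[0,L]$ in $(a_i',a_i]$ have not yet been examined, and they have rate at least $m_i^{10}/2$. The transported windows are disjoint, and that of $t$ has length at least $2^{-i-1}d_i(t)/m_j\ge d_i(t)/m_i$. So the searches are conditionally independent. The search for $t$ succeeds with probability at least $1-\exp(-m_i^4/2)$ if $(i,t)$ is not crowded, and at least $d_i(t)/2$ in any case.

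By Definition 4.4, all stages therefore succeed with probability at least
$$\prod_{i>j}(1-1/m_i)\cdot\big(\tfrac12e^{-m_j^2}\big)^{m_j^3}\ge\exp(-m_j^6).\qquad∎$$

### 4.3 Copies of an edge.

We set $\varepsilon_j=m_j^{-3}$ and
$$\mathcal B_j=\{a_j''-k\varepsilon_j:k\ge0\}\cap[a_j''/2,\,a_j''].$$
Let $e$ be an edge of $R_{a_j}(\mathcal F)$, parametrised upwards, with length $\ell$. Let $\kappa\in[1/m_j,1/2]$ be a power of $1/2$, and let $b\in\mathcal B_j$. We call $(e,\kappa,b)$ *admissible* if
$$b-2\kappa\ell-2\varepsilon_j\ge a_j''/2.$$
In that case, let $b^-$ be the largest element of $\mathcal B_j$ that does not exceed $b-2\kappa\ell-\varepsilon_j$.

A branch at a point $\sigma\in\mathcal F^*$ is an *$(e,\kappa,b)$-copy* if it contains an arc issued from $\sigma$, with length in $[\kappa\ell,2\kappa\ell]$, that ends at a $b^-$-rich point and is the image of $e$ under a $j$-matching.

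**Lemma 4.7.** *Almost surely, for all large $j$ and all admissible $(e,\kappa,b)$, more than $e^{m_j}$ of the branches at each $b$-rich point of $\mathcal F^*$ are $(e,\kappa,b)$-copies.*

**Proof.** We condition on $\mathcal F$, and take $j$ so large that Lemmas 4.3 and 4.5 apply to it. We first show that a tree with law $\mathbf N_b$ is a copy with probability at least $\exp(-2m_j^6)$.

Condition on its height $s>b$ and use (W). Set $b^\circ=b-2\kappa\ell$ and $x_0=1/v(b^\circ)$. For $t\le2\kappa\ell$ we have $s-t>b^\circ$. So grafts with mass in $[x_0,2x_0]$ occur at rate at least $e^{-2}x_0\pi([x_0,2x_0])$, which is bounded below by (4.1).

The number of trees with height in $(b^-,b^\circ)$ in such a graft is Poisson. By (4.2), its mean is at least
$$\frac{v(b^-)}{v(b^\circ)}-1\ge\exp\big(\varepsilon_jm(a_j'')/2\big)-1\ge2M_j .$$
Call a graft *large* if it has at least $M_j$ trees of height greater than $b^-$. We have shown that large grafts occur in $[\kappa\ell,2\kappa\ell]$ at a rate bounded below by a constant. Hence there is one with probability at least $c\kappa\ell\ge e^{-3m_j}$.

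Let $L$ be the position of the first large graft in this interval. Given $L$, the grafts on $(0,L)$ form the original Poisson point process with the large grafts in $[\kappa\ell,L)$ removed. The removed grafts have height greater than $b^->a_{j+1}$, and also $s-t>a_{j+1}$ on $(0,L)$. So Lemma 4.6 applies to the arc $[0,L]$ of the spine. This proves the lower bound $\exp(-2m_j^6)$.

A $b$-rich point is a vertex of $R_b(\mathcal F^*)$ with at least $M_j$ children. By Lemma 2.1 (ii), its number of copies dominates a binomial variable with mean at least $\exp(m_j^7/2)$. This variable is at most $e^{m_j}$ with probability at most $\exp(-\exp(m_j^6))$.

There are at most $e^{2m_j}$ admissible triples. By (4.3) and (4.4), the expected number of vertices of $R_b(\mathcal F^*)$ below height $j$ is at most $e^{m_{j+1}}\le\exp(m_j^C)$. A union bound and the Borel–Cantelli lemma complete the proof. ∎

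### 4.4 Proof of Theorem 4.1.

Fix a realisation and a large $j_0$ such that Lemmas 4.3 and 4.7 hold for all $j\ge j_0$, for both forests and in both directions. We construct a root-preserving homeomorphism $f$ between growing subtrees $S\subset\mathcal F$ and $S^*\subset\mathcal F^*$. Initially both subtrees are reduced to the roots.

At step $j\ge j_0$, the *active* forest is $\mathcal F$ if $j$ is even and $\mathcal F^*$ if $j$ is odd. The following two properties will hold before step $j$.

1. Each of $S$ and $S^*$ is spanned by the root and finitely many points with $H>a_j$.
2. Let $i\ge j$, and let $\sigma$ be a non-root point of the subtree that lies in the forest active at step $i$. If $H(\sigma)>a_i$, then the point corresponding to $\sigma$ under $f$ has $H>a_i'$.

*Step $j$.* By symmetry, we may suppose that $\mathcal F$ is active. Let $T_j$ be the subtree spanned by the root and the branch points of $R_{a_j}(\mathcal F)$. By property 1, $S$ is a union of edges of $R_{a_j}(\mathcal F)$ and is contained in $T_j$. We extend $f$ to $T_j$.

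Let $\Delta_j$ be the largest distance from a point of $\mathcal F$ to $S$. Let $\kappa_j$ be the largest power of $1/2$ that is at most $\min(1/2,\,a_j''/(8\Delta_j))$. Since $\Delta_j<j$, we have $\kappa_j\ge1/m_j$.

We add the edges of $T_j$ that are not in $S$ one at a time, each after those below it. To the lower vertex $\sigma$ of each new edge we attach a level $b\in\mathcal B_j$ such that $f(\sigma)$ is $b$-rich. If $\sigma$ belonged to $S$ before the step, we take $b=a_j''$. This is allowed by property 2 and Lemma 4.3 (ii).

Let $e$ be the edge to be added at $\sigma$. At most $e^{m_j}$ branches at $f(\sigma)$ are already used, because $R_{a_j}(\mathcal F)$ has at most that many edges. By Lemma 4.7, some unused branch is an $(e,\kappa_j,b)$-copy. We define $f$ on $e$ to be the corresponding $j$-matching, and we attach the level $b^-$ to the upper vertex of $e$.

Along a path of new edges, the level decreases in total by at most
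$$2\kappa_j\Delta_j+2\varepsilon_jm_j^2\le a_j''/2 .$$
Hence every triple that occurs is admissible. Since only unused branches are entered, $f$ remains a homeomorphism.

The new vertices and their images all have $H>a_j''/2>a_{j+1}$. This gives property 1 for step $j+1$, and property 2 at these points. At the interior points of the new arcs, property 2 is exactly (4.5).

*Passage to the limit.* By Lemma 4.3 (i), every point of the active forest is within $(K+1)a_j$ of $T_j$. So the union of the subtrees $S$ is dense in $\mathcal F$, and the union of the subtrees $S^*$ is dense in $\mathcal F^*$.

For the same reason, $\Delta_j\le(K+1)a_{j-2}$ for $j\ge j_0+2$. Since $a_j''/a_{j-2}=\theta^8$, we get $\inf_j\kappa_j>0$. On each arc added at step $j$, the map $f$ or its inverse has difference quotients in $[\kappa_j/2,4\kappa_j]$.

Now $f$ is a homeomorphism between the finite subtrees at every step, so it maps geodesics to geodesics. Summing along geodesics shows that it is bi-Lipschitz, with a constant that does not depend on the step. By completeness, it extends to a bi-Lipschitz bijection from $\mathcal F$ onto $\mathcal F^*$.

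For each $C$, the set of pairs of compact rooted trees related by a root-preserving $C$-bi-Lipschitz bijection is closed for the Gromov–Hausdorff distance. So Fubini's theorem applies, and almost every realisation of $\mathcal F^*$ can serve as the deterministic tree. ∎

## A Proofs of the preliminary results on Lévy forests.

### A.1 Proof of Lemma 2.1.

Fix $g\in(0,h)$. Let $\tau$ be one of the Galton–Watson trees of $R_g(\mathcal F)$, and denote its law by $\mathbf Q$. We have $R_h=R_{h-g}\circ R_g$, and the marks in $(g,h]$ can be read from $R_g(\mathcal F)$.

For $a>0$, let $E_a$ be the event that $R_{h-g}(\tau)$ has a first edge and that this edge is longer than $a$. Up to a null set, $E_a$ occurs if and only if $\tau$ has a point $\sigma$ at height $a$ such that:

- the subtree $\tau_a$ above $\sigma$ has height greater than $h-g$;
- all branches that leave the path from the root to $\sigma$ have height at most $h-g$.

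Such a point is necessarily unique.

We sum over the candidates $\sigma$, according to the branch points of $\tau$ on the path. The exponential edge lengths contribute the factor $e^{-am(g)}$. At a branch point with $k$ children, there are $k$ choices for the child that continues the path, and the other $k-1$ subtrees are independent with law $\mathbf Q$. By (2.1), branch points with mark at most $y\in(g,h]$ therefore contribute the intensity
$$m(g)\,\varphi_g'\big(1-v(y)/v(g)\big)\,dt=(m(g)-m(y))\,dt.$$
It follows that, for nonnegative measurable $G_1$ and $G_2$,
$$\mathbf Q\big[\mathbf 1_{E_a}\,G_1(\text{marks on }(0,a))\,G_2(\tau_a)\big]=e^{-am(h)}\,\mathbf E[G_1(\Pi_a)]\;\mathbf Q[G_2;\Gamma>h-g],$$
where $\Pi_a$ is Poisson on $(0,a)\times(g,h]$ with intensity $dt\,\mu(dy)$.

On $E_a$, the length of the first edge and the part of $\tau$ above that edge are functions of $\tau_a$. Since $a$ is arbitrary, the marks on the whole first edge are Poisson, conditionally on its length and on everything above it.

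A branch point $\sigma$ of $\tau$ is the upper end of the first edge if and only if two conditions hold. First, the branches that leave the path below $\sigma$ have height at most $h-g$. Second, at least two branches at $\sigma$ have height greater than $h-g$. The first condition does not involve the branches at $\sigma$, which are independent with law $\mathbf Q$ given their number. So, given how many of them are higher than $h-g$, those branches are independent with law $\mathbf Q(\,\cdot\mid\Gamma>h-g)$, and independent of the first edge and its marks.

We now iterate the argument in these branches. This proves (i) for the marks in $(g,h]$, and (ii) for the $g$-erased branches. We let $g$ decrease to $0$ to conclude. ∎

### A.2 Proof of Lemma 2.2.

The function $\psi'$ is concave, and $\psi'(\lambda_0)\ge0$ for some $\lambda_0>0$. For $u\ge\lambda\ge2\lambda_0$, we therefore have
$$\psi'(u)\le\psi'(\lambda)\frac{u-\lambda_0}{\lambda-\lambda_0}\le2\psi'(\lambda)\frac u\lambda .$$
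Convexity gives $\psi(\lambda)\le\lambda\psi'(\lambda)$, so integration yields $\psi(u)\le\psi'(\lambda)u^2/\lambda$. Taking $\lambda=v(h)$ with $h$ small, we obtain
$$h=\int_{v(h)}^\infty\frac{du}{\psi(u)}\ge\frac1{m(h)}.\qquad∎$$
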